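\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}_P}
\newcommand{\uI}{\underline{I}}
\newcommand{\uL}{\underline{\Lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations of the perimeter: a short proof]{Large deviations of the perimeter of the convex hull of a planar random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
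We give a short proof of the theorem of Akopyan and Vysotsky on large deviations of the perimeter of the convex hull of a planar random walk whose increments have finite Laplace transform. All of its assertions are covered: the large deviations principle, the properties of the rate function, the tail asymptotics, and the limit shapes.

We write the perimeter of a given trajectory as a linear functional of its velocity and use Fenchel's inequality. Sampling the coefficients of this functional at random times shows that the perimeter of the walk stochastically dominates a sum of i.i.d.\ random variables. This removes the need to study discontinuities of rate functions, and it gives the exact exponential rate of the upper tail at every threshold.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_k=X_1+\dots+X_k$ in the plane, started at $S_0=0$, with i.i.d.\ increments of mean $\mu$. Let $P_n$ be the perimeter of $\conv(S_0,\dots,S_n)$, where a line segment is assigned twice its length.

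Much is known about the typical values of $P_n$. Spitzer and Widom~\cite{SW} computed its mean, and Snyder and Steele~\cite{SS} bounded its variance. McRedmond and Wade~\cite{MW} proved that $P_n/n\to2|\mu|$ a.s. Wade and Xu~\cite{WX} obtained a central limit theorem for non-degenerate walks with drift.

Atypical values were explored numerically by Claussen et al.~\cite{CHM}. The rigorous result is due to Akopyan and Vysotsky~\cite[Theorem~2.1]{AV}. For increments with finite Laplace transform, they proved a large deviations principle ({\it LDP}) for $P_n/(2n)$, found or bounded its rate function, and described the trajectories that produce the deviations. They also studied the area of the hull, a subject taken further in~\cite{VIso} and not treated here. We know of no later proof for the perimeter.

The LDP itself comes at once from Mogulskii's theorem, and the work lies in the remaining assertions. For these, \cite{AV} relies on three ingredients. The first is a lemma on the radial minimum of the rate function $I$ of the increments, which describes its discontinuities through exposed points and atoms. The second is the strict convexity of $I$ up to the boundary of its domain, taken from~\cite{VStrict}. The third is an inequality for lengths of curves, with its case of equality, derived from~\cite{AVGeom} or from Crofton's formula.

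In this paper we reprove the whole theorem without quoting any of these. Our argument has two parts.

{\it Below the mean}, we minimize one explicit convex function on $\R^2$. Fenchel's inequality at its minimizer gives, all at once, the rate function, its strict monotonicity and strict convexity, and the unique optimal trajectory.

{\it Above the mean}, we write the half-perimeter of a trajectory $h$ as $\int_0^1 g\cdot h'\,dt$, where $|g|\le1$. The geometric inequality and its case of equality can be read off from this formula. The same $g$ also has a probabilistic use: $P_n/2$ stochastically dominates $\sum_{k=1}^n g(U_k)\cdot X_k$, where the $U_k$ are independent and uniform on $[0,1]$. Cram\'er's theorem on the line then gives the exact rate of $\P(P_n\ge 2xn)$ for every $x\ge|\mu|$, whether or not any rate function is continuous at $x$. This is slightly more than \cite{AV} states.

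Several steps are borrowed. From~\cite{AV} we keep the use of Mogulskii's theorem, the application of Jensen's inequality in~\eqref{eq:Jensen}, and the standard passage from tail asymptotics to limit shapes. The minimizer used below the mean corresponds to Ney's dominating point~\cite{Ney} of a disc. Cauchy's formula and the symmetry under permutations of increments have served in this subject since~\cite{SW,SS}, and the times of directional maxima, from which we build $g$, appear in~\cite{WX}. Large deviations of sums with deterministic weights were studied e.g.\ by Najim~\cite{Najim}. We have not seen the domination by a randomly weighted sum elsewhere.

Section~\ref{sec:results} states the theorem. Section~\ref{sec:linear} contains the linear bounds for the energy and the perimeter, and Section~\ref{sec:proof} deduces the theorem from them.

\section{Main result}\label{sec:results}

\subsection{Notation}
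We assume throughout that $K(u):=\log\E e^{u\cdot X_1}$ is finite for all $u\in\R^2$. The {\it rate function} of the increments, its {\it radial minimum}, and the set of {\it minimal directions} are
\[
I(v):=\sup_{u\in\R^2}\bigl(u\cdot v-K(u)\bigr),\qquad
\uI(r):=\min_{|v|=r}I(v),\qquad
\uL_r:=\{\ell\in\S^1: I(r\ell)=\uI(r)\}.
\]
As a supremum of affine functions, $I$ is convex and lower semi-continuous, so the minimum is attained for $r\ge0$. Minima over the empty set are $+\infty$. We write $\mathcal D_F:=\{F<\infty\}$ for the {\it effective domain} of a function $F$, and $\conv F$ for its largest convex minorant.

Let $M$ be the closed convex hull of the support of $X_1$, and put
\[
r_{min}:=\min_{v\in M}|v|,\qquad r_{max}:=\sup_{v\in M}|v|.
\]
If $r_{max}=\infty$, it is omitted from intervals that have it as an endpoint.

Let $C_0$ be the space of continuous curves $h:[0,1]\to\R^2$ with $h(0)=0$, under the uniform norm, and let $AC_0$ consist of the absolutely continuous ones. The {\it energy} of a curve is $I_C(h):=\int_0^1I(h'(t))\,dt$ if $h\in AC_0$, and $I_C(h):=\infty$ otherwise. By $N(h)$ we denote {\it half} the perimeter of the convex hull of the image of $h$. The straight trajectory $t\mapsto tv$ is denoted by $h_v$. Thus $N(h_v)=|v|$ and $I_C(h_v)=I(v)$.

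\subsection{Large deviations of the perimeter}
The following is \cite[Theorem~2.1]{AV}, with the properties of the rate function written out and with the upper tail given exactly.

\begin{theorem}\label{thm}
Assume that $K$ is finite on $\R^2$.

1. The random variables $P_n/(2n)$ satisfy the LDP in $\R$ with speed $n$ and the tight rate function
\begin{equation}\label{eq:J}
\J(x):=\min\{I_C(h): h\in AC_0,\ N(h)=x\}.
\end{equation}
Its effective domain is an interval with interior $(r_{min},r_{max})$. It vanishes at $|\mu|$, is strictly decreasing and strictly convex on $[r_{min},|\mu|]$, and is strictly increasing on $[|\mu|,r_{max}]$.

2. We have $\J=\uI$ on $[0,|\mu|]$ and $\conv\uI\le\J\le\uI$ on $[|\mu|,\infty)$. Furthermore,
\begin{equation}\label{eq:lower}
\lim_{n\to\infty}\frac1n\log\P(P_n\le2xn)=
\begin{cases}-\uI(x),&x\in(r_{min},|\mu|],\\ \log\P(|X_1|=r_{min}),&x=r_{min},\end{cases}
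\end{equation}
and, for every $x\ge|\mu|$,
\begin{equation}\label{eq:upper}
\lim_{n\to\infty}\frac1n\log\P(P_n\ge2xn)=-\J(x)\in\bigl[-\uI(x),\,-\conv\uI(x)\bigr].
\end{equation}

3. Let $H_P(x)$ be the set of minimizers in \eqref{eq:J}, and let $\varepsilon>0$. For $x\in(r_{min},|\mu|]$, the set $\uL_x$ has a single element $\ell_x$, and
\begin{equation}\label{eq:shape<}
\lim_{n\to\infty}\P\Bigl(\max_{0\le k\le n}\Bigl|\frac{S_k}{n}-\frac kn x\ell_x\Bigr|\le\varepsilon\Bigm|P_n\le2xn\Bigr)=1.
\end{equation}
For $x\in[|\mu|,r_{max})$,
\begin{equation}\label{eq:shape>}
\lim_{n\to\infty}\P\Bigl(\max_{0\le k\le n}\Bigl|\frac{S_k}{n}-h(k/n)\Bigr|\le\varepsilon\text{ for some }h\in H_P(x)\Bigm|P_n\ge2xn\Bigr)=1.
\end{equation}
If $x\in(r_{min},r_{max})$ and $\uI(x)=\conv\uI(x)$, then $H_P(x)=\{h_{x\ell}:\ell\in\uL_x\}$.
\end{theorem}

In place of \eqref{eq:upper}, the paper \cite{AV} states that the lower and upper limits lie between $-\uI(x)$ and $-\conv\uI(x)$. The exact limit is useful because it is the hypothesis of the general principle from which \eqref{eq:shape>} is deduced there. It follows from the results of \cite{AV} when $\J$ is continuous at $x$ or $\J(x)=\uI(x)$. We did not find it verified there for other $x$. Our proof makes no distinction between these cases.

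\begin{remark}
The LDP alone does not give \eqref{eq:upper}, since $\J$ can jump inside its domain. Adapting \cite[Example~3.1]{AV}, let $X_1$ equal $(1,0)$ with probability $7/8$ and $(-2,0)$ otherwise. Then $\J(1)\le\log(8/7)$. A curve of finite energy is horizontal and moves right with speed at most $1$. So if $N(h)>1$, it moves left by more than $1$ over some time interval. For $u=(-\log2,0)$ we have $K(u)<0$, hence $I(v)\ge u\cdot v$. Integrating over that interval gives $\J(x)\ge\log2$ for all $x>1$.
\end{remark}

\section{Linear bounds for the energy and the perimeter}\label{sec:linear}

\subsection{Basic facts from convex analysis}~

$\bullet$ The function $K$ is smooth and convex, so $u$ maximizes $w\mapsto w\cdot v-K(w)$ exactly when $\nabla K(u)=v$. This is {\it Fenchel's inequality} with its case of equality: for all $u,v\in\R^2$,
\begin{equation}\label{eq:F}
I(v)\ge u\cdot v-K(u),\quad\text{with equality iff }v=\nabla K(u).
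\end{equation}
Integrating along a curve $h\in AC_0$, we get
\begin{equation}\label{eq:Fh}
I_C(h)\ge u\cdot h(1)-K(u),\quad\text{with equality iff }h=h_{\nabla K(u)}.
\end{equation}
For $u=0$ this says that the energy is non-negative and vanishes only at $h_\mu$.

$\bullet$ We have $\cl\mathcal D_I=M$. Indeed, these closed convex sets lie in the same closed half-planes, because
\[
u\cdot v\le a\text{ for all }v\in\mathcal D_I
\iff K(pu)\le pa\text{ for all }p>0
\iff u\cdot X_1\le a\text{ a.s.}
\]
The first equivalence follows from \eqref{eq:F} and $I\ge0$. For the second, write the middle condition as $\E e^{p(u\cdot X_1-a)}\le1$ and let $p\to\infty$. Since $\{|v|:v\in\mathcal D_I\}$ is an interval, we conclude that
\begin{equation}\label{eq:dom}
\uI<\infty\quad\text{on }(r_{min},r_{max}).
\end{equation}

\subsection{The perimeter as a linear functional}
{\it Cauchy's formula} states that the perimeter of a non-empty compact convex set $\Gamma\subset\R^2$ equals $\int_{\S^1}\max_{v\in\Gamma}\ell\cdot v\,d\ell$, where $d\ell$ is arc length. In particular, the perimeter is monotone under inclusion, and
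\begin{equation}\label{eq:Cauchy}
N(h)=\frac12\int_{\S^1}\max_{0\le t\le1}\ell\cdot h(t)\,d\ell,\qquad |v|=\frac12\int_{\S^1}(\ell\cdot v)^+\,d\ell .
\end{equation}
Hence $N$ is continuous on $C_0$, and $N(h)\ge|h(1)|$.

\begin{lem}\label{lem}
For every $h\in AC_0$ there is a Borel function $g:[0,1]\to\R^2$ such that:
\begin{enumerate}[a)]
\item $N(h)=\int_0^1g(t)\cdot h'(t)\,dt$;
\item $|g|\le1$, and $g$ takes at most one value of length $1$;
\item if $U_1,U_2,\dots$ are independent, uniform on $[0,1]$, and independent of the walk, then
\[
\P(P_n\ge2y)\ge\P\Bigl(\sum_{k=1}^ng(U_k)\cdot X_k\ge y\Bigr),\qquad n\ge1,\ y\in\R.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau(\ell)$ be the first time at which $t\mapsto\ell\cdot h(t)$ attains its maximum. The sets $A_t:=\{\ell\in\S^1:\tau(\ell)>t\}$ are open and decrease in $t$. Define the right-continuous function
\[
g(t):=\frac12\int_{A_t}\ell\,d\ell .
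\]

a) By Fubini's theorem and \eqref{eq:Cauchy}, $\int_0^1g\cdot h'\,dt=\frac12\int_{\S^1}\ell\cdot h(\tau(\ell))\,d\ell=N(h)$.

b) For $e\in\S^1$ we have $e\cdot g(t)\le\frac12\int_{\S^1}(\ell\cdot e)^+d\ell=1$. Equality means that $A_t$ is, up to a null set, the half-circle centred at $e$. Nested sets cannot be two different half-circles.

c) Fix $t_1\le\dots\le t_n$ in $[0,1]$ and put $m(\ell):=\#\{k:t_k<\tau(\ell)\}$. By Cauchy's formula,
\[
\sum_{k=1}^ng(t_k)\cdot X_k=\frac12\int_{\S^1}\ell\cdot S_{m(\ell)}\,d\ell\le\frac{P_n}{2}.
\]
Permuting the $t_k$ does not change the distribution of the left-hand side. Hence the inequality $\P(P_n\ge2y)\ge\P(\sum_kg(t_k)\cdot X_k\ge y)$ holds for all $(t_1,\dots,t_n)\in[0,1]^n$, ordered or not. Integrate it over this cube.
\end{proof}

Parts a) and b) immediately give the following known fact (cf.~\cite{AVGeom}).

\begin{cor}\label{cor}
For $h\in AC_0$ we have $N(h)\le\int_0^1|h'|\,dt$. If equality holds, then $h'=|h'|e$ a.e.\ for some $e\in\S^1$.
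\end{cor}

\section{Proof of the main result}\label{sec:proof}

\subsection{Basic facts on large deviations}
A function with values in $[0,\infty]$ is {\it tight} if its sub-level sets are compact. It is then lower semi-continuous and attains its infimum on every non-empty closed set. Random elements $Z_n$ of a metric space satisfy the LDP with speed $n$ and rate function $\mathcal J$ if
\[
\limsup_{n\to\infty}\frac1n\log\P(Z_n\in F)\le-\inf_F\mathcal J,\qquad
\liminf_{n\to\infty}\frac1n\log\P(Z_n\in G)\ge-\inf_G\mathcal J
\]
for all closed $F$ and open $G$. If $\mathcal J$ is tight and $f$ is a continuous real function, the {\it contraction principle} \cite[Theorem~4.2.1]{DZ} gives the LDP for $f(Z_n)$ with the tight rate function $x\mapsto\inf_{f^{-1}(x)}\mathcal J$.

From now on, $Z_n\in C_0$ is the linear interpolation of the values $Z_n(k/n):=S_k/n$. We need two classical theorems.

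\begin{theorem*}[{Mogulskii \cite{Mog}; see \cite[Theorem~5.1.2 and its proof]{DZ}}]
If $K$ is finite on $\R^2$, the curves $Z_n$ satisfy the LDP in $C_0$ with speed $n$ and the tight rate function $I_C$.
\end{theorem*}

\begin{theorem*}[{Cram\'er; see \cite{CP} or \cite[Corollary~2.2.19]{DZ}}]
Let $Y_1,Y_2,\dots$ be i.i.d.\ real random variables with finite Laplace transform. Then for every $x\in\R$,
\[
\lim_{n\to\infty}\frac1n\log\P(Y_1+\dots+Y_n\ge xn)=\inf_{p\ge0}\bigl(\log\E e^{pY_1}-px\bigr).
\]
\end{theorem*}

\subsection{Main proof}
\begin{proof}[\bf Proof of Theorem~\ref{thm}]
{\it Step 1. The LDP and the effective domain.}

Since $P_n/(2n)=N(Z_n)$ and $N$ is continuous, Mogulskii's theorem and the contraction principle give the LDP with the tight rate function \eqref{eq:J}. The minimum in \eqref{eq:J} is attained because $I_C$ is tight. Therefore $\J$ vanishes at $|\mu|$ and nowhere else. Straight trajectories show that $\J\le\uI$.

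If $I_C(h)<\infty$, then $h'\in M$ a.e., and so $h(1)\in M$. By Corollary~\ref{cor},
\begin{equation}\label{eq:chain}
r_{min}\le|h(1)|\le N(h)\le\int_0^1|h'|\,dt\le r_{max}.
\end{equation}
Thus $\J=\uI=\infty$ outside $[r_{min},r_{max}]$, while $\J<\infty$ on $(r_{min},r_{max})$ by \eqref{eq:dom}.

\medskip
{\it Step 2. The rate function below the mean.}

Fix $x\in(r_{min},|\mu|]$. By \eqref{eq:dom} there is $w\in\mathcal D_I$ with $|w|<x$. The function $u\mapsto K(u)+x|u|$ is at least $(x-|w|)|u|-I(w)$ by \eqref{eq:F}, so it attains its minimum at some point $u$. Put $v:=\nabla K(u)$. If $u\ne0$, then $v=-xu/|u|$. If $u=0$, then $v=\mu$, and differentiating in the direction $-\mu$ gives $x\ge|\mu|$. In both cases $|v|=x$ and $u\cdot v=-x|u|$. Now \eqref{eq:Fh} and $|h(1)|\le N(h)$ yield
\[
I_C(h)\ge-|u|N(h)-K(u),\quad\text{with equality iff }h=h_v.
\]
As the minimum in \eqref{eq:J} is attained, this means that
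\begin{equation}\label{eq:support}
H_P(x)=\{h_v\}\qquad\text{and}\qquad\J(y)>\J(x)-|u|(y-x)\quad\text{for all }y\ne x.
\end{equation}
The first relation gives $\J(x)=I(v)=\uI(x)$ and $\uL_x=\{v/x\}$. The second holds at every $x\in(r_{min},|\mu|]$, with $u$ depending on $x$, so $\J$ is strictly decreasing and strictly convex on $[r_{min},|\mu|]$.

Finally, if $N(h)=r_{min}$ and $I_C(h)<\infty$, then $|h(1)|=r_{min}$ by \eqref{eq:chain}. The supremum over $u$ in \eqref{eq:Fh} gives $I_C(h)\ge I(h(1))\ge\uI(r_{min})$. Hence $\J=\uI$ on the whole of $[0,|\mu|]$.

\medskip
{\it Step 3. The rate function above the mean.}

Let $|\mu|\le y<x\le r_{max}$. We claim that $\J(y)<\J(x)$. Since $\J(y)<\infty$ by Step~1, we may assume that $\J(x)<\infty$. Take $h\in H_P(x)$. By continuity of $N$, there is $s\in[0,1)$ with $N(sh+(1-s)h_\mu)=y$. Convexity of $I$ gives $\J(y)\le s\J(x)<\J(x)$. This completes the proof of Part~1.

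The function $\phi:=\conv\uI$ is convex, non-negative, and zero at $|\mu|$, so it is non-decreasing on $[|\mu|,\infty)$. If $N(h)=x\ge|\mu|$, then Jensen's inequality and Corollary~\ref{cor} give
\begin{equation}\label{eq:Jensen}
I_C(h)\ge\int_0^1\phi(|h'|)\,dt\ge\phi\Bigl(\int_0^1|h'|\,dt\Bigr)\ge\phi(x).
\end{equation}
Thus $\conv\uI\le\J\le\uI$ on $[|\mu|,\infty)$.

Next we prove the last claim of Part~3. For $x\le|\mu|$ it is contained in Step~2, so let $x\in(|\mu|,r_{max})$ satisfy $\phi(x)=\uI(x)$. This common value is also $\J(x)$. By \eqref{eq:dom}, $\phi$ has a supporting line $r\mapsto pr-c$ at $x$, and $p>0$ because $\phi(x)>0=\phi(|\mu|)$. Then $I(v)\ge p|v|-c$ for all $v$, so every $h\in H_P(x)$ satisfies
\[
px-c=I_C(h)\ge p\int_0^1|h'|\,dt-c\ge pN(h)-c=px-c.
\]
Equality holds throughout. By Corollary~\ref{cor}, there is $e\in\S^1$ with $I(h')=p|h'|-c=pe\cdot h'-c$ a.e. But $I(v)-pe\cdot v\ge-c$ for all $v$, so for a.e.\ $t$ the vector $h'(t)$ minimizes this expression. By \eqref{eq:F}, the only minimizer is $\nabla K(pe)$. Hence $h$ is a straight trajectory $h_{x\ell}$ with $\ell\in\S^1$. Such a trajectory is optimal exactly when $\ell\in\uL_x$.

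\medskip
{\it Step 4. The tails.}

Let $x\ge|\mu|$. The LDP and the monotonicity of $\J$ give $\limsup_n\frac1n\log\P(P_n\ge2xn)\le-\J(x)$. For the lower bound we may assume that $\J(x)<\infty$. Apply Lemma~\ref{lem} to a curve $h\in H_P(x)$ and put $Y_k:=g(U_k)\cdot X_k$. These variables are i.i.d.\ and have finite Laplace transform. By Jensen's inequality, \eqref{eq:F}, and Lemma~\ref{lem}.a, for $p\ge0$,
\[
\log\E e^{pY_1}=\log\int_0^1e^{K(pg)}\,dt\ge\int_0^1K(pg)\,dt\ge\int_0^1\bigl(pg\cdot h'-I(h')\bigr)\,dt=px-\J(x).
\]
Lemma~\ref{lem}.c and Cram\'er's theorem now give $\liminf_n\frac1n\log\P(P_n\ge2xn)\ge-\J(x)$, which proves \eqref{eq:upper}.

For $x\in(r_{min},|\mu|]$, the function $\J=\uI$ is finite, decreasing and convex on $(r_{min},x]$. So its infima over $(-\infty,x)$ and $(-\infty,x]$ both equal $\uI(x)$, and \eqref{eq:lower} follows from the LDP.

For $x=r_{min}$, let $v_0$ be the unique point of $M$ nearest to the origin. Almost surely, all averages of increments lie in $M$. The hull contains the triangle with vertices $0,S_k,S_n$, so
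\[
P_n\ge|S_k|+|S_n-S_k|+|S_n|\ge|S_k|+(2n-k)r_{min},\qquad1\le k\le n.
\]
Therefore, up to a null set, $P_n\le2r_{min}n$ holds iff $S_k=kv_0$ for all $k\le n$. This event has probability $\P(X_1=v_0)^n=\P(|X_1|=r_{min})^n$. Part~2 is proved.

\medskip
{\it Step 5. The limit shapes.}

Let $B\subset C_0$ be the closed set $\{N\le x\}$ in the case of \eqref{eq:shape<}, and $\{N\ge x\}$ in the case of \eqref{eq:shape>}. By Step~4, $\frac1n\log\P(Z_n\in B)\to-\J(x)>-\infty$. By strict monotonicity of $\J$, the minimizers of $I_C$ on $B$ are exactly the curves of $H_P(x)$. The set $B_\varepsilon$ of curves in $B$ at distance at least $\varepsilon$ from $H_P(x)$ is closed and contains no minimizer. Since $I_C$ is tight, $\inf_{B_\varepsilon}I_C>\J(x)$. Mogulskii's upper bound then gives $\P(Z_n\in B_\varepsilon\mid Z_n\in B)\to0$. This proves \eqref{eq:shape>} and, in view of \eqref{eq:support}, also \eqref{eq:shape<}.
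\end{proof}

\end{document}
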